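\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bC}{\mathbf C}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The weak Schottky problem for cyclic coverings]
{Vanishing theta constants and the weak Schottky problem
for cyclic coverings of $\bP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14H42; Secondary 14H40, 14K25}
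\keywords{Schottky problem, theta constant, cyclic covering, period map}

\begin{abstract}
We solve the weak Schottky problem for cyclic coverings of the
projective line of any degree $N$ which have sufficiently many points of
total ramification. Near each of its points, the locus of their Jacobians
is defined in the Siegel space, as a scheme, by the vanishing of an
explicit set of theta constants whose characteristics have order dividing
$2N$. For the curves $y^N=f(x)$ with $f$ square free of degree $mN$,
$m\geq 2$, the locus is a connected component of the set on which exactly
these theta constants vanish, among those attached to invariant divisors.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 2$ be an integer, and let $a=(a_1,\dots,a_n)$ be integers with
$0<a_i<N$, $\gcd(N,a_1,\dots,a_n)=1$ and $\sum a_i\equiv 0 \bmod N$.
Let $X$ be the space of $n$-tuples $\lambda=(\lambda_1,\dots,\lambda_n)$
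of distinct complex numbers. For $\lambda\in X$, the equation
\begin{equation}\label{curve}
y^N=\prod_{i=1}^n(x-\lambda_i)^{a_i}
\end{equation}
defines a compact Riemann surface $C$, say of genus $g$. After choosing a
symplectic homology basis at one point of $X$, we obtain a period map
$p:\tilde X\to\fH_g$ from the universal covering of $X$ to the Siegel
upper half space. The Schottky problem for these curves is to find
equations for the image of $p$. A system of equations is called a weak
solution if the closure of the locus in question is an irreducible
component of its zero set; see the survey \cite{G}. For the locus of all
Jacobians, weak solutions were given by Andreotti and Mayer \cite{AM} and
by van Geemen \cite{vG}.

For $N=2$, Mumford \cite{Mu} and Poor \cite{P} characterized the period
matrices by the vanishing of theta constants. Local equations of the
hyperelliptic locus are studied in \cite{S} and \cite{GS}. For $N\geq 3$
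many theta constants with rational characteristics vanish as well. Those
which do not vanish are evaluated by the Thomae formulae of
\cite{BR}, \cite{N}, \cite{FZ} and \cite{KZ}. The converse question is
whether the vanishing forces an abelian variety to be the Jacobian of a
cyclic covering. The published results in this direction that we know
either assume that the abelian variety is a Jacobian, as in Accola's work
\cite{A}, or concern small genus, as in \cite{PSW}. We show that the
vanishing conditions alone are a weak solution, for every $N$.

To state the result, we introduce the characteristics. Let
$N_i=N/\gcd(N,a_i)$ be the ramification index over $\lambda_i$. We write
$R_i$ and $R_\infty$ for the reduced fibers of $x:C\to\bP^1$ over
$\lambda_i$ and $\infty$. Put
$$
E_i=\Bigl\{\frac{2b+1}{2N_i}-\frac12\ \Big|\ b=0,\dots,N_i-1\Bigr\},
\qquad
\cE=\Bigl\{e\in\prod_{i=1}^nE_i\ \Big|\ \sum_{i=1}^n e_i\in\bZ\Bigr\}.
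$$
To $e\in\cE$ we attach the divisor
$$
D_e=\sum_{i=1}^n\Bigl(N_ie_i+\frac{N_i-1}{2}\Bigr)R_i
-\Bigl(1+\sum_{i=1}^ne_i\Bigr)R_\infty
$$
of degree $g-1$. Its difference with Riemann's divisor class is a
$2N$-torsion point of the Jacobian. It therefore determines a
characteristic in $(\frac1{2N}\bZ/\bZ)^{2g}$ which is constant on
$\tilde X$. Let $\vartheta_e$ be the theta constant on $\fH_g$ with this
characteristic. For $j\in\bZ/N\bZ$, let $e_i(j)$ be the element of $E_i$
congruent to $e_i+ja_i/N$ modulo $\bZ$, and put
$$
d_j(e)=-\sum_{i=1}^ne_i(j),\qquad
h(e)=\sum_{j\in\bZ/N\bZ}\max(d_j(e),0).
$$
We shall see that $h(e)=h^0(C,D_e)$. Hence the image of $p$ lies in the
analytic subspace
$$
V=\{\vartheta_e=0\ \text{ for all }e\in\cE\text{ with }h(e)>0\}
$$
of $\fH_g$, and in its open subset $V^\circ$ on which $\vartheta_e\neq0$
for all $e$ with $h(e)=0$. We fix a torsion free congruence subgroup
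$\Gamma$ of $Sp(2g,\bZ)$ for which all $\vartheta_e^8$ are modular forms,
and we denote the image of $\tilde X$ in $\fH_g/\Gamma$ by $Z$.

Let $n_1$ be the number of $i$ with $a_i=1$. We consider the following
two conditions.
\begin{enumerate}
\item[(A)] $a=(1,\dots,1)$ and $n=mN$ with $m\geq2$.
\item[(B)] $n_1\geq N\bigl(6+\min(n-n_1,N^2)\bigr)$.
\end{enumerate}

\begin{theorem}[Main Theorem]\label{main}
Assume {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item
At every point of $p(\tilde X)$, the analytic space $V$ is smooth of
dimension $n-3$, and $p(\tilde X)$ is open in $V$. The ideal of $V$ at such
a point is generated by the $\vartheta_e$ with $h(e)\in\{1,2\}$.
In particular, the closure of $Z$ is an irreducible component of
$V/\Gamma$.
\item
Under {\rm(A)}, $Z$ is a connected component of $V^\circ/\Gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Statement {\rm(1)} holds for the curves $y^N=f(x)$ with $f$ square free of
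any degree at least $7N$. It also holds for every family of cyclic
coverings of degree $N$ with at least $\varphi(N)N(N^2+6)$ points of total
ramification, where $\varphi$ is Euler's function. For a prime $N$, it
therefore holds for all but finitely many $a$.
\end{corollary}

For $N\geq3$ we do not decide whether $V^\circ$ has components which do
not consist of Jacobians of cyclic coverings. In this respect the theorem
is weaker than that of Mumford and Poor for $N=2$.

We describe the proof. As in \cite{AM}, the heat equation identifies the
differential of $\vartheta_e$ with a quadric
$Q_e\in\Sym^2H^0(C,K_C)$, and we have to bound the span of these quadrics
from below. If $h(e)=2$, then $Q_e$ is a tangent cone of the theta divisor
and contains the canonical curve. By Green's theorem \cite{Gr}, the tangent
cones at all double points span the quadrics through a non-hyperelliptic
canonical curve. Here only finitely many double points are available, and
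we show directly that they suffice (Proposition \ref{kernel}).

If $h(e)=1$, then $Q_e$ in general does not contain the canonical curve.
We compute its restriction to $C$ from a quotient of theta functions whose
zeros and poles are ramification points. For $N\geq3$, these restrictions
span all non-trivial eigenspaces of the covering group on
$H^0(C,K_C^{2})$ (Proposition \ref{image}). The remaining eigenspace has
dimension $n-3$.

In both cases we start from one suitable $e$ and permute branch points of
equal exponent. An interpolation lemma then allows us to treat the branch
points as independent variables. This is why the theorem holds at every
curve of the family, and not only at the general one.

\begin{notation}
The space of polynomials in $x$ of degree at most $d$ is denoted by
$\cP_d$; it is zero for $d<0$. For $\alpha\in\bQ^n$, we put
$|\alpha|=\sum\alpha_i$ and $F^\alpha=\prod(x-\lambda_i)^{\alpha_i}$. If
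$\alpha\equiv ka/N \bmod \bZ^n$, we regard $F^\alpha$ as the function
$y^kF^{\alpha-ka/N}$ on $C$. For $l\in\bZ/N\bZ$, the fractional part of
$la_i/N$ is denoted by $\rho_i(l)$. The sets $I_b=\{i\mid a_i=b\}$ are
called classes, and $I=I_1$. Conditions {\rm(A)} or {\rm(B)} are assumed
from now on.
\end{notation}

\section{Invariant divisors on $C$}

\subsection{Differentials and sections}

Let $G$ be the covering group. The differential $F^\alpha dx^k$ has order
$N_i\alpha_i+k(N_i-1)$ along $R_i$ and order $-|\alpha|-2k$ along
$R_\infty$. Hence the $G$-eigenspaces of $W=H^0(C,K_C)$ are
$$
W_l=\cP_{w_l-1}\cdot F^{-\rho(l)}dx\quad(l\neq0),
\qquad\text{where } w_l=|\rho(l)|-1.
$$
For $0<l<N$, we have $w_l=lm-1\geq1$ under (A), and
$w_l\geq n_1/N-1\geq5$ under (B). In the same way, the eigenspaces of
$H^0(C,K_C^2)$ are
\begin{equation}\label{Omega}
\Omega_r=\cP_{w_r-3+\#S_r}\cdot
\frac{F^{-\rho(r)}dx^2}{\prod_{i\in S_r}(x-\lambda_i)},
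\qquad
S_r=\Bigl\{i\ \Big|\ \rho_i(r)\leq1-\frac2{N_i}\Bigr\},
\end{equation}
for $r\in\bZ/N\bZ$, with $w_0=-1$. In particular $\dim\Omega_0=n-3$.

Let $\mu:\Sym^2W\to H^0(C,K_C^2)$ be the multiplication. For $l,l'\neq0$,
the summand $W_l\cdot W_{l'}$ of $\Sym^2W$ has the image
\begin{equation}\label{U}
U_{l,l'}=\cP_{|\rho(l)+\rho(l')|-4}\cdot F^{-\rho(l)-\rho(l')}dx^2
\subset\Omega_{l+l'}.
\end{equation}
Since $\rho_i(1)+\rho_i(-1)=1$ for all $i$, we have
\begin{equation}\label{inv}
U_{1,-1}=\Omega_0.
\end{equation}

Let $e\in\cE$. The Riemann--Hurwitz formula gives $\deg D_e=g-1$, and
$$
2ND_e-N\dv(dx)=\dv(F^{2Ne}).
$$
Let $\Delta$ be Riemann's divisor class, so that $2\Delta=K_C$. Then
$D_e-\Delta$ is a $2N$-torsion point, as stated in the introduction. We
write $\vartheta_e(z,\tau)$ for the theta function with the corresponding
characteristic; thus $\vartheta_e=\vartheta_e(0,\tau)$. If $\tau$ is the
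period matrix of $C$, Riemann's singularity theorem says that the
multiplicity of $\vartheta_e(\,\cdot\,,\tau)$ at $z$ is $h^0(C,D_e+z)$.

The following description of the sections is standard; compare \cite{N}
and \cite{KZ}.

\begin{lemma}\label{sections}
Write $d_j=d_j(e)$. Then $\sum_jd_j=0$ and
$$
H^0(D_e)=\bigoplus_j\cP_{d_j-1}\cdot F^{e(j)-e},\qquad
H^0(K_C-D_e)=\bigoplus_k\cP_{-d_k-1}\cdot F^{e-e(k)}dx.
$$
In particular $h^0(D_e)=h(e)$.
\end{lemma}

\begin{proof}
As $j$ varies, $e_i(j)$ takes each value in $E_i=-E_i$ equally often, so
$\sum_jd_j=0$. Both spaces are sums of $G$-eigenspaces, and
\begin{align*}
\dv(F^{e(j)-e})+D_e
&=\sum_i\Bigl(N_ie_i(j)+\frac{N_i-1}2\Bigr)R_i+(d_j-1)R_\infty,\\
\dv(F^{e-e(k)}dx)-D_e
&=\sum_i\Bigl(-N_ie_i(k)+\frac{N_i-1}2\Bigr)R_i+(-d_k-1)R_\infty.
\end{align*}
The coefficients of $R_i$ lie between $0$ and $N_i-1$. The rational
functions of $x$ by which we may multiply are therefore the polynomials of
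the stated degrees.
\end{proof}

For $j\neq k$, we put
$$
J_{jk}=\Bigl\{i\ \Big|\ e_i(j)+\rho_i(k-j)>\frac12\Bigr\},\qquad
f_{jk}=\prod_{i\in J_{jk}}(x-\lambda_i).
$$
The product of the generators in Lemma \ref{sections} is
\begin{equation}\label{product}
\omega_{jk}=F^{e(j)-e(k)}dx=f_{jk}F^{-\rho(k-j)}dx,
\qquad \#J_{jk}=w_{k-j}+1-d_j+d_k.
\end{equation}
Note that if $e_i=\min E_i$, then $i\notin J_{0k}$ for every $k$.

\subsection{Divisors with prescribed sections}

For $i\in I$ and $0\leq b<N$, we say that $i$ lies in \emph{box} $b$ if
$e_i=\frac12-\frac{2b+1}{2N}$. In this case $e_i(j+1)-e_i(j)$ is
$\frac1N-1$ for $j=b$ and $\frac1N$ for $j\neq b$. Moreover, for $0<k<N$,
\begin{equation}\label{box}
i\in J_{0k}\iff b<k.
\end{equation}

\begin{lemma}\label{fill}
Let $d_j$ $(j\in\bZ/N\bZ)$ be integers with sum $0$, and let $e_i\in E_i$
be given for $i\notin I$. Then
$$
\nu_j=\frac{n_1}N+d_{j+1}-d_j+\sum_{i\notin I}\bigl(e_i(j+1)-e_i(j)\bigr)
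$$
are integers with sum $n_1$. If they are non-negative, then every
distribution of $I$ with $\nu_j$ indices in box $j$ gives an element
$e\in\cE$ with $d_j(e)=d_j$ for all $j$.
\end{lemma}

\begin{proof}
We have $\nu_j\equiv\sum a_i/N\equiv0$ modulo $\bZ$, and the sum of the
$\nu_j$ is clearly $n_1$. For such a distribution,
$d_{j+1}(e)-d_j(e)=d_{j+1}-d_j$. Both sequences have sum $0$, so they are
equal. In particular $|e|=-d_0$ is an integer.
\end{proof}

Under (A) we simply have
\begin{equation}\label{nuA}
\nu_j=m+d_{j+1}-d_j.
\end{equation}
Under (B) we use the next lemma. In each class $I_b$ with $b\neq1$, choose
any $\min(2,\#I_b)$ indices and call them \emph{marked}.

\begin{lemma}\label{room}
Assume {\rm(B)}. The values $e_i$ for the unmarked $i\notin I$ can be
chosen so that the following holds. For arbitrary values $e_i$ at the
marked indices, and for arbitrary $d_j$ with sum $0$ and $|d_j|\leq2$, we
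have $\nu_j\geq2$ for all $j$.
\end{lemma}

\begin{proof}
The set $E_i$ depends only on the class of $i$. Divide the unmarked indices
of a class into blocks of $N_i$ indices and fewer than $N$ remaining ones.
On each block, let $e_i$ take every value in $E_i$ once. Then the sum of
the $e_i(j)$ over a block is $0$ for all $j$. The number of $i\notin I$
outside the blocks is at most $n-n_1$, and at most $(N-2)(N+1)<N^2$. Each of
them contributes more than $-1$ to $\nu_j$. Hence
$$
\nu_j\geq \frac{n_1}N-4-\min(n-n_1,N^2)\geq2.\qedhere
$$
\end{proof}

Whenever we use Lemma \ref{fill} under (B), the unmarked values are chosen
as in Lemma \ref{room}.

\subsection{Permutations of the branch points}

Let $\fS$ be the group of permutations of $\{1,\dots,n\}$ which preserve
every class. It acts on $\cE$ by $(\sigma e)_{\sigma(i)}=e_i$. This action
preserves the numbers $d_j$, and it replaces $\lambda_i$ by
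$\lambda_{\sigma(i)}$ in $f_{jk}$.

\begin{lemma}\label{interpolation}
Let $\Phi(t_1,\dots,t_n)$ be a polynomial with values in a complex vector
space, of degree at most $2$ in each variable. Suppose that each class
$I_b$ contains $\min(2,\#I_b)$ indices $i$ such that $t_i$ does not occur
in $\Phi$. Then the vectors
$\Phi(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(n)})$, $\sigma\in\fS$, have
the same span as the vectors $\Phi(t)$, $t\in\bC^n$.
\end{lemma}

\begin{proof}
After composing with a linear form, we have to show that a scalar valued
$\Phi$ which vanishes at all the permuted points is zero. Let $T$ be the
set of indices left after removing the indices in the hypothesis. A class
which meets $T$ contains at least two indices outside $T$. The polynomial
$\Phi$ in the variables $t_i$ $(i\in T)$ vanishes at
$(\lambda_{\sigma(i)})_{i\in T}$ for every class preserving injection
$\sigma:T\to\{1,\dots,n\}$.

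We use induction on $\#T$, the case $T=\emptyset$ being trivial. Take
$i\in T$ and fix $\sigma$ on $T\setminus\{i\}$. At least three values
remain for $\sigma(i)$. Hence the coefficients of $1$, $t_i$ and $t_i^2$ in
$\Phi$ vanish at $(\lambda_{\sigma(i')})_{i'\in T\setminus\{i\}}$. By
induction they are zero.
\end{proof}

The powers $(x-t)^k$, $t\in\bC$, span $\cP_k$. Consequently
\begin{equation}\label{fullspan}
\text{the polynomials }\prod_i(x-t_i)^{k_i}\ (t\in\bC^n)
\text{ span }\cP_{k_1+\cdots+k_n}.
\end{equation}

\section{Differentials of vanishing theta constants}

Let $v_1,\dots,v_g$ be the normalized basis of $W$ and $\tau$ the period
matrix of $C$. For $e\in\cE$, we put
$$
Q_e=\sum_{r,s=1}^g
\frac{\partial^2\vartheta_e}{\partial z_r\partial z_s}(0,\tau)\,v_r\cdot v_s
\in\Sym^2W.
$$
Under the usual identification of the cotangent space of $\fH_g$ at $\tau$
with $\Sym^2W$, the heat equation says that $d\vartheta_e$ is a non-zero
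constant multiple of $Q_e$. We write $\doteq$ for equality up to a non-zero
constant.

\subsection{Double points of the theta divisor}

We use the Riemann--Kempf theorem (\cite{K}; \cite{ACGH}, Chapter VI). Let
$D$ be an effective divisor of degree $g-1$, and let $\{s_\alpha\}$ and
$\{t_\beta\}$ be bases of $H^0(D)$ and $H^0(K_C-D)$. Then the leading term
of the theta function at $D-\Delta$ is a non-zero multiple of
$\det(s_\alpha t_\beta)\in\Sym^{h^0(D)}W$. For $h(e)=2$ this gives
\begin{equation}\label{Kempf}
Q_e\doteq(s_1t_1)\cdot(s_2t_2)-(s_1t_2)\cdot(s_2t_1)\in\ker\mu.
\end{equation}

\subsection{Smooth points of the theta divisor}

The next formula is obtained by identifying a quotient of theta functions
on $C$ from its divisor. This classical device is applied to cyclic
coverings in \cite{MT} and \cite{FZ}, for example.

\begin{proposition}\label{simple}
Suppose that $d_0(e)=1$, $d_r(e)=-1$ and $d_j(e)=0$ for $j\neq0,r$. Then
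$\mu(Q_e)\doteq\phi_e$, where
$$
\phi_e=f_{0r}F^{-\rho(r)}\sum_{i=1}^n\frac{c_i}{x-\lambda_i}\,dx^2,
\qquad c_i=e_i+e_i(r).
$$
In particular $\phi_e\in\Omega_r$.
\end{proposition}

\begin{proof}
Let $D$ and $D'$ be the unique effective divisors in $|D_e|$ and
$|K_C-D_e|$. By the proof of Lemma \ref{sections}, we have
$D-D'=\sum N_ic_iR_i$. Since $|c|=0$, it follows that
$N(D-D')=\dv(F^{Nc})$.

Write $\theta(z)=\vartheta_e(z,\tau)$. Take a point $P_0\in C$ outside
$R_1,\dots,R_n,R_\infty$, and put $z(P)=\int_{P_0}^P(v_1,\dots,v_g)$. By the
Riemann--Roch theorem, $h^0(D+P_0)=h^0(D'+P_0)=1$. Riemann's theorem then
shows that $\theta(z(P))$ has the divisor $D'+P_0$ and $\theta(-z(P))$ has
the divisor $D+P_0$. The function $\theta(-z)$ is the theta function with
the opposite characteristic. Therefore
$$
\Psi(P)=\frac{\theta(-z(P))}{\theta(z(P))}
$$
is multiplied by $N$-th roots of unity along closed paths, and $\Psi^N$ is
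a rational function on $C$ with divisor $N(D-D')$. Thus
$\Psi^N\doteq F^{Nc}$, and
\begin{equation}\label{dlog}
d\log\Psi=\sum_i\frac{c_i\,dx}{x-\lambda_i}.
\end{equation}

Put $\omega=\sum_s\frac{\partial\theta}{\partial z_s}(0)v_s$. By the
Riemann--Kempf theorem, $\omega\doteq\omega_{0r}$. Let $u$ be a local
coordinate centered at $P_0$, and write $\omega=A(u)du$ and
$\mu(Q_e)=B(u)du^2$. We have $A(0)\neq0$. The odd and even parts of
$\theta$ pull back to $A(0)u+O(u^2)$ and $\frac12B(0)u^2+O(u^3)$. Hence
$$
\Psi=-\Bigl(1-\frac{B(0)}{A(0)}u+O(u^2)\Bigr).
$$
So $\mu(Q_e)=-\omega\cdot d\log\Psi$ at $P_0$. As $P_0$ is arbitrary, the
proposition follows from (\ref{dlog}) and (\ref{product}).
\end{proof}

\section{The span of the quadrics $Q_e$}

For $k=1,2$, let $L_k\subset\Sym^2W$ be the span of the $Q_e$ with
$h(e)=k$.

\subsection{Quadrics containing the canonical curve}

We first treat the relations inside a single summand of $\Sym^2W$.

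\begin{lemma}\label{scroll}
For $0<l\leq l'<N$, the kernel of $\mu:W_l\cdot W_{l'}\to U_{l,l'}$ is
contained in $L_2$.
\end{lemma}

\begin{proof}
Let $\cP_{u,v}$ be the space of polynomials of degree at most $u$ in $x$
and at most $v$ in a second variable $x'$. Let $M$ be the span of $1$,
$x+x'$ and $xx'$. It is also the span of the products $(x-t)(x'-t)$,
$t\in\bC$.

Suppose that $l=l'$. We identify $\Sym^2W_l$ with the symmetric
polynomials in $\cP_{w_l-1,w_l-1}$, so that $\mu$ is the substitution
$x'=x$. The kernel is zero if $w_l\leq2$. Otherwise it is
$(x-x')^2M^{w_l-3}$. In that case we apply Lemma \ref{fill} with $d_0=2$,
$d_l=-2$, the other $d_j$ equal to zero, and $e_i=\min E_i$ at the marked
indices. Under (A), the numbers (\ref{nuA}) are at least $m-2$, except that
$\nu_0=m-4=w_1-3\geq0$ if $l=1$. Moreover $\nu_{N-1}\geq m+2$. So under
either hypothesis $e$ exists, and box $N-1$ contains at least two indices.
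Neither these indices nor the marked ones belong to $J_{0l}$. By
(\ref{Kempf}) and (\ref{product}),
$$
Q_e\doteq(x-x')^2\prod_{i\in J_{0l}}(x-\lambda_i)(x'-\lambda_i),
\qquad\#J_{0l}=w_l-3.
$$
Lemma \ref{interpolation} shows that the $Q_{\sigma e}$, $\sigma\in\fS$,
span the kernel.

Suppose that $l<l'$. We identify $W_l\cdot W_{l'}$ with
$\cP_{w_l-1,w_{l'}-1}$. The kernel is $(x-x')\cP_{w_l-2,w_{l'}-2}$, so we
may assume $w_l,w_{l'}\geq2$. We take $d_0=2$, $d_l=d_{l'}=-1$, the other
$d_j$ equal to zero, and $e_i=\min E_i$ at the marked indices. Under (A),
the numbers (\ref{nuA}) are at least $m-2$, except that
$\nu_0=m-3=w_1-2\geq0$ if $l=1$, and again $\nu_{N-1}\geq m+2$. Hence $e$
exists and box $N-1$ contains at least two indices. We have
$$
Q_e\doteq(x-x')f_{0l}(x)f_{0l'}(x').
$$
Let $k$, $u$ and $v$ be the cardinalities of $J_{0l}\cap J_{0l'}$,
$J_{0l}\setminus J_{0l'}$ and $J_{0l'}\setminus J_{0l}$. Then
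$k+u=w_l-2$ and $k+v=w_{l'}-2$. By Lemma \ref{interpolation}, the
$Q_{\sigma e}$ span $(x-x')M^k\cP_{u,v}$.

We have $v\geq1$. Under (A) this follows from $w_{l'}>w_l$, and under (B)
from (\ref{box}) and $\nu_l\geq2$. It remains to check that
$M\cP_{u,v}=\cP_{u+1,v+1}$ whenever $u\geq0$ and $v\geq1$. The monomials
of $\cP_{u+1,v+1}$ other than $x^{u+1}$ and $x'^{\,v+1}$ lie in $\cP_{u,v}$
or in $xx'\cP_{u,v}$. The other two are
$$
x^{u+1}=(x+x')x^u-x^ux',\qquad
x'^{\,v+1}=(x+x')x'^{\,v}-xx'\cdot x'^{\,v-1}.\qedhere
$$
\end{proof}

By Lemma \ref{scroll}, $L_2$ is the inverse image of a subspace
$\bar L_2$ of $\bigoplus U_{l,l'}$, where the sum runs over unordered pairs
of non-zero residues. We now turn to the relations between different
summands.

\begin{lemma}\label{link}
Let $\{l,l'\}\neq\{k,k'\}$ be unordered pairs of non-zero residues with
$l+l'=k+k'$. For every $q\in U_{l,l'}\cap U_{k,k'}$, the element $(q,-q)$
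of $U_{l,l'}\oplus U_{k,k'}$ belongs to $\bar L_2$.
\end{lemma}

\begin{proof}
By (\ref{U}), the intersection is $\cP_{|\gamma|-4}F^{-\gamma}dx^2$, where
$$
\gamma_i=\min\bigl(\rho_i(l)+\rho_i(l'),\ \rho_i(k)+\rho_i(k')\bigr).
$$
The two pairs have no element in common. Hence $0$, $l$, $k$ and
$j=k-l'=l-k'$ are four distinct residues. We consider $e\in\cE$ with
$d_0=d_j=1$, $d_l=d_k=-1$ and all other terms zero. By (\ref{Kempf}),
$$
Q_e\doteq\omega_{0l}\cdot\omega_{jk}-\omega_{0k}\cdot\omega_{jl}.
$$
The image of the right hand side is $(q_e,-q_e)$, where
$q_e=\omega_{0l}\omega_{jk}=\omega_{0k}\omega_{jl}$. By (\ref{product}),
$$
q_e=\prod_i(x-\lambda_i)^{\beta_i}\cdot F^{-\gamma}dx^2,
\qquad\beta_i\in\{0,1,2\},\quad|\beta|=|\gamma|-4.
$$
Here $\beta_i$ depends only on $a_i$ and $e_i$.

We claim that for each $i$ some value of $e_i$ gives $\beta_i=0$. By the
symmetry between the two pairs, we may assume that
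$\gamma_i=\rho_i(l)+\rho_i(l')$. On the circle $\bR/\bZ$, let $A$ be the
positively oriented arc from $0$ to $la_i/N$, and $A'$ the one from
$ja_i/N$ to $ka_i/N$. Their lengths are $\rho_i(l)$ and $\rho_i(l')$. By
the definition of $J_{0l}$ and $J_{jk}$, the number $\beta_i$ counts how
many of the two arcs contain $\frac12-e_i$. The end points of the arcs lie
in $\frac1{N_i}\bZ/\bZ$, and $\frac12-e_i$ runs over the midpoints between
consecutive points of this set. So it suffices to show that
$A\cup A'$ is not the whole circle. If it were, then $A'$ would contain the
complement of $A$. It would then consist of the arc from $ja_i/N$ to
$la_i/N$, the complement of $A$, and the arc from $0$ to $ka_i/N$. This
gives
$$
\rho_i(l')=\rho_i(k')+(1-\rho_i(l))+\rho_i(k),
$$
so $\rho_i(k)+\rho_i(k')=\gamma_i-1$, a contradiction. The claim is proved.

We give the marked indices values with $\beta_i=0$ and apply Lemma
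\ref{fill}. Under (B) every box contains at least two indices, so
$\beta_i=0$ for at least two $i\in I$. Under (A) we have
$\nu_b\geq m-2\geq0$ for all $b$, so $e$ exists. For $i\in I$, box $b$
corresponds to the interval from $b/N$ to $(b+1)/N$. A component of the
complement of $A\cup A'$ starts at a residue with $d=-1$ and ends at one
with $d=1$. By (\ref{nuA}), its boxes contain at least $m+2$ indices, and
these have $\beta_i=0$.

In both cases Lemma \ref{interpolation} applies to
$\Phi(t)=\prod(x-t_i)^{\beta_i}$. By (\ref{fullspan}), the $q_{\sigma e}$
span $U_{l,l'}\cap U_{k,k'}$.
\end{proof}

\begin{proposition}\label{kernel}
We have $L_2=\ker\mu$.
\end{proposition}

\begin{proof}
By (\ref{Kempf}) and the two lemmas, it suffices to show that for each $r$
the kernel of
$$
\bigoplus_{l+l'=r}U_{l,l'}\to\Omega_r
$$
is spanned by the elements $(q,-q)$ of Lemma \ref{link}. This is clear if
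one of the $U_{l,l'}$ contains all the others. That is the case for $r=0$
by (\ref{inv}), and for every $r$ under (A) by (\ref{U}).

Assume (B) and $r\neq0$. For $l+l'=r$, each number
$\rho_i(l)+\rho_i(l')-\rho_i(r)$ is $0$ or $1$. Let $T$ be the set of $i$
for which it is $1$. Since $w_r\geq3$, partial fraction decomposition gives
$$
U_{l,l'}=\Bigl(\cP_{w_r-3}\oplus\bigoplus_{i\in T}
\bC\,\frac1{x-\lambda_i}\Bigr)F^{-\rho(r)}dx^2.
$$
Thus all the $U_{l,l'}$ are spanned by subsets of one linearly independent
set. The kernel is then spanned by the elements $(q,-q)$ with $q$ in this
set.
\end{proof}

\subsection{Quadratic differentials which are not invariant}

\begin{proposition}\label{image}
If $N\geq3$, then $\mu(L_1)$ contains $\Omega_r$ for $0<r<N$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{fill} with $d_0=1$, $d_r=-1$, the other $d_j$ equal to
zero, and $e_i=\min E_i$ at the marked indices. This is possible under (A)
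as well, because $\nu_j\geq m-2$. No marked index belongs to $J_{0r}$, and
$\#J_{0r}=w_r-1$. For $q\in\Omega_r$, let $\operatorname{res}_t(q)$ be the
residue at $\lambda_t$ of the rational function $q/(F^{-\rho(r)}dx^2)$. Let
$\Omega'_r$ be the common kernel of the $\operatorname{res}_t$ for
$t\in S_r\setminus I$. It is given by (\ref{Omega}) with $S_r\cap I$ in
place of $S_r$.

We first show that $\Omega_r'\subset\mu(L_1)$. Let $s,s'\in I$ lie in
different boxes, and suppose that both or neither of them belong to
$J_{0r}$. Then $c_s-c_{s'}=2(e_s-e_{s'})\neq0$. Let $e'$ be obtained from
$e$ by exchanging $e_s$ and $e_{s'}$. The set $J_{0r}$ does not change, so
\begin{equation}\label{swap}
\phi_e-\phi_{e'}\doteq
\frac{f_{0r}}{(x-\lambda_s)(x-\lambda_{s'})}F^{-\rho(r)}dx^2.
\end{equation}
By Proposition \ref{simple}, this differential belongs to $\mu(L_1)$. So do
the differentials obtained from it by applying $\sigma\in\fS$ to $e$, $s$
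and $s'$.

If $r\leq N-2$, then $I\subset S_r$. We take $s$ in box $r$ and $s'$ in box
$N-1$; under (A) each of these boxes contains $m+1$ indices. By
(\ref{box}), $s,s'\notin J_{0r}$. After multiplication by
$\prod_{i\in I}(x-\lambda_i)$, the rational factor in (\ref{swap}) is the
value at $\lambda$ of
$$
\Phi(t)=\prod_{i\in J_{0r}}(x-t_i)\prod_{i\in I\setminus\{s,s'\}}(x-t_i),
$$
which has degree $w_r-3+n_1$ in $x$.

If $r=N-1$, then $I\cap S_r=\emptyset$. We take $s$ in box $0$ and $s'$ in
box $N-2$. These boxes are different since $N\geq3$, and under (A) each of
them contains $m-1\geq1$ indices. Now $s,s'\in J_{0r}$, and the rational
factor in (\ref{swap}) is the value at $\lambda$ of
$$
\Phi(t)=\prod_{i\in J_{0r}\setminus\{s,s'\}}(x-t_i),
$$
which has degree $w_r-3$ in $x$.

In both cases $\Phi$ has degree at most $2$ in each $t_i$, and it does not
involve $t_s$, $t_{s'}$ or the marked variables. Lemma \ref{interpolation}
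and (\ref{fullspan}) give $\Omega'_r\subset\mu(L_1)$. Under (A) this
completes the proof.

Assume (B), and let $t\in S_r\setminus I$. We choose the marked indices so
that $t$ is one of them. Since $\rho_t(r)\leq1-2/N_t$, the two smallest
elements $u$ of $E_t$ both satisfy $u+\rho_t(r)<\frac12$. Let $e$ be as
above. We construct $e'$ with the same $d_j$ by Lemma \ref{fill}, taking
for $e'_t$ the second smallest element of $E_t$, and $e'_i=e_i$ for the
other $i\notin I$. The sets $J_{0r}\setminus I$ for $e$ and $e'$ are equal
and do not contain $t$. Since $\#J_{0r}=w_r-1$ for both, the boxes
$0,\dots,r-1$ contain the same total number of indices for $e$ and for
$e'$. We may therefore distribute $I$ so that $e$ and $e'$ have the same
set $J_{0r}$. Then
$$
\operatorname{res}_t(\phi_{e'}-\phi_e)=\frac2{N_t}f_{0r}(\lambda_t)\neq0,
$$
and the residues at the other indices outside $I$ are zero. As $t$ varies,
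these elements of $\mu(L_1)$ span $\Omega_r/\Omega'_r$.
\end{proof}

\section{Main Theorem}

\subsection{Local equations of the period locus}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $\tau\in p(\tilde X)$ be the period matrix of $C$. The
Kodaira--Spencer map of the family (\ref{curve}) has the image
$H^1(C,T_C)^G$, which is dual to $\Omega_0$. The codifferential of the
period map on the deformation space of $C$ is $\mu$. By (\ref{inv}), $p$
therefore has rank $n-3$ at every point. In particular $p(\tilde X)$
contains a germ $Y$ of a submanifold of dimension $n-3$ through $\tau$.

Let $V'\supset V$ be the analytic subspace defined by the $\vartheta_e$
with $h(e)\in\{1,2\}$. Its Zariski cotangent space at $\tau$ is
$\Sym^2W/(L_1+L_2)$. By Proposition \ref{kernel}, this space is isomorphic
to $\mu(\Sym^2W)/\mu(L_1)$. If $N\geq3$, it is a quotient of $\Omega_0$ by
Proposition \ref{image}. If $N=2$, the same is true because
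$\mu(\Sym^2W)=U_{1,1}=\Omega_0$.

Hence the local ring of $V'$ at $\tau$ is a quotient of a regular local
ring of dimension $n-3$. It maps onto the local ring of $Y$, which has
dimension $n-3$. Both surjections must be isomorphisms. Thus $Y=V=V'$ as
germs of analytic spaces at $\tau$.

It follows that $Z$ is open in the algebraic variety $V/\Gamma$. It is also
the image of a connected finite \'etale covering $X'$ of $X$ under a
morphism. Its closure is therefore an irreducible component of $V/\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $y^N=f(x)$ with $f$ square free, a projective change of $x$ gives an
equation (\ref{curve}) with $n_1\geq\deg f$ and $n-n_1\leq1$. So (B) holds
if $\deg f\geq7N$.

The points of total ramification are those with $\gcd(a_i,N)=1$. If there
are at least $\varphi(N)N(N^2+6)$ of them, some unit $b$ of $\bZ/N\bZ$
occurs at least $N(N^2+6)$ times among the $a_i$. Replacing $a$ by
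$b^{-1}a$ changes neither the curves nor the divisors $D_e$, and then (B)
holds. For prime $N$ every ramification point is a point of total
ramification.
\end{proof}

\begin{remark}
Some lower bound on the number of branch points is necessary. Let $N\geq11$
be a prime and $n=3$. The divisors $D_e$ fall into at most $N$ linear
equivalence classes, while $\dim\fH_g=(N^2-1)/8>N$. So $V$ has positive
dimension at the single point $p(\tilde X)$.
\end{remark}

\subsection{The case of equal exponents}

We assume (A). By (\ref{nuA}), $h(e)=0$ holds exactly when every box
contains $m$ indices. For $u,v\in E_1$, we put
$$
B(u,v)=\sum_{j\in\bZ/N\bZ}u(j)\,v(j),
$$
where $u(j)\in E_1$ is congruent to $u+j/N$. We use the Thomae formula of
Bershadsky and Radul \cite{BR}, proved by Nakayashiki \cite{N}, in the
following form. There is a nowhere vanishing function $\Lambda$ on
$\tilde X$ such that, for every $e$ with $h(e)=0$,
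\begin{equation}\label{Thomae}
p^*\vartheta_e^{2N}=\kappa_e\,\Lambda
\prod_{i<j}(\lambda_i-\lambda_j)^{2NB(e_i,e_j)}
\end{equation}
with a constant $\kappa_e\neq0$.

\begin{proof}[Proof of Theorem \ref{main} (2)]
The set $Z$ is connected, and it is open in $V^\circ/\Gamma$ by (1). We
show that it is closed.

Let $i,j,k,l$ be distinct indices, and take $u,v\in E_1$ with $v=u+1/N$.
Since $m\geq2$, there is an $e$ with $h(e)=0$, $e_i=e_k=u$ and
$e_j=e_l=v$. Let $\sigma$ and $\sigma'$ be the transpositions $(i\,j)$ and
$(k\,l)$. We have
$$
B(u,u)+B(v,v)-2B(u,v)=\sum_{b\in\bZ/N\bZ}(u(b)-v(b))^2=\frac{N-1}N.
$$
Hence (\ref{Thomae}) gives
$$
p^*\Bigl(\frac{\vartheta_e\,\vartheta_{\sigma\sigma'e}}
{\vartheta_{\sigma e}\,\vartheta_{\sigma'e}}\Bigr)^{2N}
\doteq
\Bigl(\frac{(\lambda_i-\lambda_k)(\lambda_j-\lambda_l)}
{(\lambda_i-\lambda_l)(\lambda_j-\lambda_k)}\Bigr)^{2(N-1)},
$$
with a constant independent of $\lambda$. The absolute value of the theta
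quotient is a continuous positive function on $V^\circ/\Gamma$.

Consider a sequence in $X'$ whose image converges in $V^\circ/\Gamma$. By
the last formula, all cross-ratios of the branch points are bounded and
bounded away from zero. Their configurations therefore stay in a compact
subset of the moduli space of $n$ distinct points on $\bP^1$. The map
$X'\to\fH_g/\Gamma$ is constant along any path on which $\lambda$ moves by
projective transformations, and the $\lambda\in X$ which are projectively
equivalent to a given one form a connected set. So we may move the points
of the sequence, without changing their images, until they lie over a
compact subset of $X$. Since $X'\to X$ is finite, a subsequence then
converges in $X'$. Thus the limit of the images belongs to $Z$.
\end{proof}

\end{document}
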